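\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\poset}{\mathcal{P}}
\newcommand{\incidence}{I(\poset)}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\Ups}{\mathcal{U}}
\newcommand{\up}{{\uparrow}}

\title{A Short Proof that Single-Source Spreads and Upsets Give Homological Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{persistence modules, spread modules, invariants, Grothendieck groups, relative homological algebra}

\begin{document}

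\begin{abstract}
Blanchette, Br\"ustle, and Hanson proved that, over a finite poset, any set of single-source spread modules or of connected upset modules which contains the indecomposable projectives defines a homological invariant. We give a one-page proof. Each spread receives a weight, obtained by counting the points where its module has died and the points where it is alive. The largest weight drops at every step of a minimal resolution. No endomorphism algebra and no formula for Hom-spaces is needed, and the two types of spreads may be mixed. We also give short proofs of the comparisons with the rank invariant and with dim-hom invariants, and we bound the lengths of the resolutions in terms of the size of the poset.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Persistent homology studies a data set through a family of topological spaces indexed by a poset $\poset$. Taking homology over a field $K$ turns this family into a \emph{persistence module}, that is, a functor $M$ from $\poset$ to $K$-vector spaces. When $\poset$ is a finite chain, such a module is classified by its barcode. For most other posets no classification is available, and one works with \emph{invariants}. Two standard examples are the dimension vector $(\dim M(a))_{a\in\poset}$ and the \emph{rank invariant} $(\rk M(a,b))_{a\leq b}$ of \cite{CZ}.

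In \cite{BBH}, Blanchette, Br\"ustle, and Hanson attach two invariants to a finite set $\X$ of indecomposable modules. The \emph{dim-hom invariant} lists the dimensions of the spaces $\Hom(X,M)$ for $X\in\X$. The other is the class $[M]_\X$ of $M$ in a relative Grothendieck group. When every module has a finite resolution by $\X$, this class is a signed sum of members of $\X$, and the invariant is called \emph{homological}. The main theorem of \cite{BBH} produces homological invariants from two kinds of spread modules. Its proof computes the Hom-space between any two spread modules and then moves the problem to an endomorphism algebra. The purpose of this paper is to show that both steps can be omitted.

\subsection{Organization and main results}
Section~\ref{sec:notation} contains the definitions. In Section~\ref{sec:related}, we review the existing proofs and say what we take from them. Section~\ref{sec:main} contains the whole proof of the main theorem.

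\begin{thm}[Theorem~\ref{thm:main}]\label{thm:A}
Let $\poset$ be a finite poset. Suppose that $\X$ contains the indecomposable projectives, and that each member of $\X$ is a single-source spread module or a connected upset module. Then $M\mapsto[M]_\X$ is a homological invariant, and it is equivalent to the dim-hom invariant relative to $\X$.
\end{thm}

The two parts of \cite[Theorem~1.2]{BBH} are the cases in which all members of $\X$ have the same type. Taking all single-source spread modules gives the \emph{single-source homological spread invariant}. In Section~\ref{sec:comparison}, we prove the other two theorems from the introduction of \cite{BBH}, numbered 1.3 and 1.1 there.

\begin{thm}[Theorem~\ref{thm:rank}]\label{thm:B}
Over a finite poset $\poset$, the single-source homological spread invariant determines the rank invariant. The two are equivalent exactly when $\{x\mid x\geq a\}$ is a chain for every $a\in\poset$.
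\end{thm}

\begin{thm}[Theorem~\ref{thm:dimhom}]\label{thm:C}
Let $\X$ be a finite set of indecomposable modules over a finite-dimensional algebra $\Lambda$, containing the indecomposable projectives. If $\End_\Lambda(\bigoplus_{X\in\X}X)^{op}$ has finite global dimension, then $M\mapsto[M]_\X$ is a homological invariant equivalent to the dim-hom invariant relative to $\X$.
\end{thm}

Finally, in Section~\ref{sec:length}, we refine the main argument to obtain a bound which does not depend on $\X$. That section is not needed for the three theorems above.

\begin{thm}[Theorem~\ref{thm:length}]\label{thm:D}
In Theorem~\ref{thm:A}, suppose that all members of $\X$ have the same type. Then every module has $\X$-dimension at most $|\poset|-1$.
\end{thm}

\section{Notation and Terminology}\label{sec:notation}

Throughout, $K$ is a field and $\poset$ is a nonempty finite poset. All modules are finite-dimensional, and the members of a set of modules are taken up to isomorphism. Modules over the incidence algebra $\incidence$ are viewed as functors on $\poset$, with spaces $M(a)$ and structure maps $M(a,b)$ for $a\leq b$. Our terminology follows \cite{BBH}.

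\subsection{Spread modules}
For $a\leq b$, let $[a,b]=\{x\mid a\leq x\leq b\}$. A \emph{spread} is a nonempty subset $S\subseteq\poset$ which contains $[a,b]$ whenever it contains $a$ and $b$. The \emph{spread module} $M_S$ is $K$ at the points of $S$ and $0$ elsewhere, with identity structure maps inside $S$. We write
\[
\up S=\{x\in\poset\mid x\geq s\text{ for some }s\in S\},\qquad S^\dagger=\up S\setminus S.
\]
One may think of $S^\dagger$ as the set of points at which $M_S$ has died.

A spread $S$ is \emph{single-source} if it has a least element $a$, called its \emph{source}. In this case $M_S$ is generated by $1\in M_S(a)$. A spread $S$ is an \emph{upset} if $S^\dagger=\emptyset$. In this case every structure map of $M_S$ is injective. A spread is \emph{connected} if any two of its points are joined by a sequence of its points in which consecutive terms are comparable. We denote by $\Sing$ the set of single-source spread modules and by $\Ups$ the set of connected upset modules. The indecomposable projectives are the modules $M_{\up a}$, and they lie in both sets.

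\subsection{Approximations, Grothendieck groups, and invariants}\label{sec:approx}
Let $\Lambda$ be a finite-dimensional $K$-algebra, and let $\X$ be a finite set of indecomposable modules containing the indecomposable projectives. We write $\add\X$ for the finite direct sums of members of $\X$. By a \emph{summand} of $R\in\add\X$, we mean a term of a fixed decomposition of $R$ into members of $\X$.

A morphism $p\colon R\to M$ with $R\in\add\X$ is an \emph{$\X$-approximation} if every morphism from a member of $\X$ to $M$ factors through $p$. Such a map is surjective because $\X$ contains the projectives. It is \emph{minimal} if every $\varphi\in\End R$ with $p\varphi=p$ is invertible. Minimal approximations exist: bases of the spaces $\Hom(X,M)$ add up to an approximation, and any morphism becomes minimal after one discards a suitable direct summand on which it vanishes \cite[Section~I.2]{ARS}.

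The \emph{minimal $\X$-resolution} of $M$ consists of the exact sequences
\begin{equation}\label{eq:res}
0\to N_{k+1}\to R_k\xrightarrow{p_k}N_k\to0\qquad(k\geq0),
\end{equation}
where $N_0=M$ and each $p_k$ is a minimal $\X$-approximation. The \emph{$\X$-dimension} of $M$ is the least $d\geq 0$ with $R_{d+1}=0$, or $\infty$ if there is none.

The \emph{relative Grothendieck group} $K_0(\Lambda,\X)$ has a generator $[M]_\X$ for each module $M$. It has a relation $[B]_\X=[A]_\X+[C]_\X$ for each exact sequence $0\to A\to B\to C\to0$ which stays exact under $\Hom(X,-)$ for all $X\in\X$. The definition has two immediate consequences. First, the \emph{dim-hom invariant} $h(M)=(\dim\Hom(X,M))_{X\in\X}$ respects the relations, so it induces a homomorphism
\[
h\colon K_0(\Lambda,\X)\to\mathbb{Z}^{\X}.
\]
Second, each sequence \eqref{eq:res} gives a relation. So if $M$ has finite $\X$-dimension $d$, then
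\begin{equation}\label{eq:euler}
[M]_\X=[R_0]_\X-[R_1]_\X+\dots+(-1)^d[R_d]_\X.
\end{equation}

\begin{defn}[{\cite[Definitions~4.10 and~4.12]{BBH}}]
An additive invariant $p$ is \emph{finer} than an additive invariant $q$ if $p(M)=p(N)$ implies $q(M)=q(N)$. They are \emph{equivalent} if each is finer than the other. The map $M\mapsto[M]_\X$ is a \emph{homological invariant} (relative to $\X$) if every module has finite $\X$-dimension and $K_0(\Lambda,\X)\simeq\mathbb{Z}^{|\X|}$.
\end{defn}

\section{Motivation and related proofs}\label{sec:related}

The proof of the main theorem in \cite{BBH} has four stages. The numbers below refer to that paper.
\begin{enumerate}
\item The space $\Hom(M_S,M_T)$ is described for all spreads in terms of the components of $S\cap T$ (Proposition~5.5). This is used to order $\Sing$, and separately $\Ups$, compatibly with morphisms (Lemma~5.9).
\item The Gabriel quiver of $\Gamma=\End(\bigoplus_{X\in\X}X)^{op}$ is shown to be acyclic, so that $\Gamma$ has finite global dimension by a known theorem (Lemma~6.1).
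\item Projectivisation carries finite resolutions from $\Gamma$ back to $\incidence$ (Proposition~4.17).
\item The Grothendieck group is shown to be free, using a generating set for its relations which comes from the relative homological algebra of Auslander and Solberg (Proposition~4.9).
\end{enumerate}
Chach\'olski, Guidolin, Ren, Scolamiero, and Tombari \cite{CGRST} treat single-source spreads by another method, designed for computing relative Betti numbers. They index the modules by a second poset and use an adjunction with the representations of that poset.

Other results concern particular sets $\X$. Miller constructs finite resolutions by upset modules \cite[Theorem~6.12]{miller}, and Botnan, Oppermann, and Oudot treat the hook modules \cite[Theorems~4.8 and~4.10]{BOO}. For the set of all connected spreads, finiteness is proved in \cite{AENY} using quasi-hereditary algebras, and the exact dimension is found in \cite{aoki}. These results do not imply Theorem~\ref{thm:A}, because finiteness does not pass to subsets of $\X$; see \cite[Example~6.4]{BBH}.

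We keep from \cite{BBH} the idea of ordering $\X$ compatibly with morphisms. Here the order is given by one explicit weight, which serves both types of spreads and is checked from the definitions. This replaces stage (1). Stages (2) and (3) are replaced by a two-line lemma on minimality, and stage (4) by a triangular matrix.

The general devices we use are not new. Following an order along a minimal resolution is the classical way to bound the global dimension of a triangular algebra, and the treatment of hooks in \cite{BOO} is the closest precedent in persistence theory. Spreads are described as differences of two upsets in \cite{BBH2,CGRST}. A triangular matrix of Hom-dimensions is used in \cite[Section~2]{ABH}.

\section{Homological invariants from spread modules}\label{sec:main}

We begin with the only property of minimal approximations that we need.

\begin{lem}\label{lem:minimal}
Let $p\colon R\to M$ be a minimal $\X$-approximation, and let $\pi\colon R\to Y$ be the projection onto a summand. If $g\colon Z\to R$ satisfies $pg=0$, then the component $\pi g$ is not invertible. In particular, $p$ does not vanish on $Y$.
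\end{lem}

\begin{proof}
If $\pi g$ is invertible, then $\varphi=1_R-g(\pi g)^{-1}\pi$ satisfies $p\varphi=p$ and $\pi\varphi=0$, contradicting minimality. For the last statement, take $g$ to be the inclusion of $Y$.
\end{proof}

\begin{defn}
The \emph{weight} of a spread module is the pair $w(M_S)=(|S^\dagger|,|S|)$. Weights are compared lexicographically.
\end{defn}

\begin{lem}\label{lem:weight}
Let $M_S\in\Sing\cup\Ups$ and let $T$ be a spread. If $f\colon M_S\to M_T$ is neither zero nor invertible, then $w(M_S)<w(M_T)$.
\end{lem}

\begin{proof}
Suppose that $S$ has source $a$, and let $v\in M_S(a)$ be the generator. Then $f(v)\neq0$, so $a\in T$ and $\up S\subseteq\up T$. For $x\in S^\dagger$, the map $M_S(a,x)$ kills $v$, so $M_T(a,x)$ kills $f(v)$, and hence $x\notin T$. Thus $S^\dagger\subseteq T^\dagger$. If this inclusion is strict, we are done. Otherwise $S=\up S\setminus S^\dagger\subseteq\up T\setminus T^\dagger=T$. Moreover $S\neq T$, since otherwise $f$ would rescale the generator and so be invertible.

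Now suppose that $S$ is a connected upset, so that $S^\dagger=\emptyset$. If $T^\dagger\neq\emptyset$, we are done. Otherwise the structure maps of $M_T$ are injective. For $x\leq y$ in $S$ we have $f_y=M_T(x,y)f_x$, so $f_x=0$ if and only if $f_y=0$. As $S$ is connected and $f\neq 0$, the map $f$ is injective. It is not invertible, so $|S|<|T|$.
\end{proof}

Taking $T=S$ shows that the members of $\Sing\cup\Ups$ are indecomposable, so the definitions of Section~\ref{sec:approx} apply to them. We can now prove the main theorem.

\begin{thm}[Theorem~\ref{thm:A}]\label{thm:main}
Let $\X\subseteq\Sing\cup\Ups$ contain the indecomposable projectives.
\begin{enumerate}
\item Every module has $\X$-dimension less than $|\X|$.
\item The classes of the members of $\X$ form a basis of $K_0(\incidence,\X)$, and $h$ is injective on this group.
\end{enumerate}
Thus $M\mapsto[M]_\X$ is a homological invariant equivalent to the dim-hom invariant relative to $\X$.
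\end{thm}

\begin{proof}
(1) In a minimal resolution \eqref{eq:res}, let $Z$ be a summand of $R_{k+1}$. Restricting $p_{k+1}$ gives a map $g\colon Z\to N_{k+1}\subseteq R_k$ with $p_kg=0$. By Lemma~\ref{lem:minimal} for $p_{k+1}$, the map $g$ is nonzero, so it has a nonzero component $Z\to Y$ for some summand $Y$ of $R_k$. By Lemma~\ref{lem:minimal} for $p_k$, this component is not invertible. Hence $w(Z)<w(Y)$ by Lemma~\ref{lem:weight}. The largest weight of a summand of $R_k$ therefore drops at each step until $R_k=0$. There are at most $|\X|$ weights, so $R_{|\X|}=0$.

(2) List $\X$ as $X_1,\dots,X_m$ in order of weakly increasing weight. By (1) and \eqref{eq:euler}, the classes $[X_j]_\X$ generate $K_0(\incidence,\X)$. By Lemma~\ref{lem:weight}, we have $\Hom(X_i,X_j)=0$ for $i>j$. So the vectors $h(X_j)$ are the columns of a triangular matrix with nonzero diagonal, and they are linearly independent. It follows that the $[X_j]_\X$ form a basis and that $h$ is injective.
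\end{proof}

\section{Comparison to other invariants}\label{sec:comparison}

\subsection{The rank invariant}
Let $S$ be a spread with source $a$. Then $M_S$ is the quotient of the projective $M_{\up a}$ by its submodule supported on $S^\dagger$. Evaluation at the generator therefore gives
\begin{equation}\label{eq:kernels}
\Hom(M_S,M)\simeq\{v\in M(a)\mid M(a,x)v=0\text{ for all }x\in S^\dagger\}.
\end{equation}
As in \cite{BOO} and \cite[Section~7.2]{BBH}, we compare with the rank invariant through the \emph{hooks}. These are the spreads $\up a$, and $\up a\setminus\up b$ for $a<b$.

\begin{thm}[Theorem~\ref{thm:B}]\label{thm:rank}
The invariant $M\mapsto[M]_\Sing$ is finer than the rank invariant. The two are equivalent if and only if $\up a$ is a chain for every $a\in\poset$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, knowing $[M]_\Sing$ amounts to knowing the dimensions of all the spaces \eqref{eq:kernels}. For the hooks, these spaces are $M(a)$ and $\ker M(a,b)$, and knowing their dimensions amounts to knowing the rank invariant. This proves the first claim. If every $\up a$ is a chain, then every single-source spread is a hook, so the invariants are equivalent.

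Conversely, suppose that $b,c\geq a$ are incomparable, and put $I=[a,b]$ and $J=[a,c]$. Then $I$, $J$, $I\cup J$, and $I\cap J$ are four distinct spreads with source $a$. For any spread $S$ with source $a$, the rank of $M_S(x,y)$ is $1$ if $x\geq a$ and $y\in S$, and is $0$ otherwise. Hence $M_I\oplus M_J$ and $M_{I\cup J}\oplus M_{I\cap J}$ have the same rank invariant. Their classes differ by Theorem~\ref{thm:main}(2).
\end{proof}

\subsection{Dim-hom invariants over an arbitrary algebra}
For general $\Lambda$ and $\X$, the matrix of Hom-dimensions need not be triangular. We use a rank count instead, based on the standard presentation of a simple functor. Part (2) of the next theorem was suggested in \cite[Remark~4.23]{BBH}, and is proved by projectivisation in \cite[Proposition~B.4]{BOST}. In our proof, $\Gamma$ is used only to translate the hypothesis.

\begin{thm}[Theorem~\ref{thm:C}]\label{thm:dimhom}
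Let $\Lambda$ and $\X$ be as in Section~\ref{sec:approx}. Put $G=\bigoplus_{X\in\X}X$ and $\Gamma=\End_\Lambda(G)^{op}$.
\begin{enumerate}
\item If $\Gamma$ has finite global dimension $d$, then every module has $\X$-dimension at most $d$.
\item If every module has finite $\X$-dimension, then the classes of the members of $\X$ form a basis of $K_0(\Lambda,\X)$, and $h$ is injective on this group.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $H=\Hom_\Lambda(G,-)$. For $R\in\add\X$, the $\Gamma$-module $HR$ is projective, and the map $\Hom_\Lambda(R,N)\to\Hom_\Gamma(HR,HN)$ is bijective for every $N$. (Both facts are clear for $R=G$ and pass to sums and summands.) The sequences \eqref{eq:res} stay exact under $H$, so $HN_d$ is a $d$-th syzygy and is projective. Choose a section $s$ of $Hp_d$, and write $s\circ Hp_d=H\varphi$ with $\varphi\in\End R_d$. Then $p_d\varphi=p_d$, so $\varphi$ is invertible and $Hp_d$ is injective. Thus $HN_{d+1}=0$, and so $R_{d+1}=0$.

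(2) Fix $Y\in\X$. For $X\in\X$, the noninvertible maps $X\to Y$ form a subspace $\rad(X,Y)$ of $\Hom(X,Y)$. It is the whole space if $X\neq Y$, and it is the maximal ideal of the local ring $\End Y$ if $X=Y$. Let $g\colon R\to Y$ be the sum of bases of all these subspaces. No component of $g$ is a split epimorphism, since its domain is indecomposable. So the image of $\Hom(X,g)$ is exactly $\rad(X,Y)$. By left exactness of $\Hom(X,-)$, the vector
\[
h(Y)-h(R)+h(\ker g)
\]
is then a positive multiple of the unit vector at $Y$. Hence the image of $h$ has rank $|\X|$. By \eqref{eq:euler}, the $|\X|$ classes $[X]_\X$ generate $K_0(\Lambda,\X)$. Their images under $h$ must therefore be linearly independent, which gives both claims.
\end{proof}

\section{Lengths of resolutions}\label{sec:length}

The proof of Theorem~\ref{thm:main}(1) uses only one component of the map $g$. Using all of them gives a better bound. For $D\subseteq\poset$, let $\hgt(D)$ be the largest size of a chain in $D$, and put $e(D)=|D|-\hgt(D)$. A \emph{downset} is a subset, possibly empty, which is closed under passing to smaller elements.

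\begin{lem}\label{lem:nested}
Let $D$ be a downset. Every downset $D'\subseteq D$ satisfies $e(D')\leq e(D)$, and those for which equality holds are totally ordered by inclusion.
\end{lem}

\begin{proof}
Fix a longest chain $C$ in $D$. Then $e(D')\leq|D'\setminus C|\leq|D\setminus C|=e(D)$. If equality holds, then $D'$ is the union of $D\setminus C$ and an initial segment of $C$.
\end{proof}

\begin{thm}[Theorem~\ref{thm:D}]\label{thm:length}
Let $\X$ contain the indecomposable projectives, and suppose that $\X\subseteq\Sing$ or $\X\subseteq\Ups$. Then every module has $\X$-dimension at most $|\poset|-1$.
\end{thm}

\begin{proof}
In a minimal resolution, let $M_S$ be a summand of $R_{k+1}$, and let $g\colon M_S\to R_k$ be the restriction of $p_{k+1}$. Let $g_i\colon M_S\to M_{T_i}$ be the nonzero components of $g$. There is at least one, by Lemma~\ref{lem:minimal}.

Suppose first that $\X\subseteq\Sing$. By convexity, $\poset\setminus S^\dagger$ is a downset. For a spread $S$ with source $a$, put
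\[
u(S)=\hgt(\{x\mid x\leq a\})+e(\poset\setminus S^\dagger).
\]
Then $1\leq u(S)\leq\hgt(\poset)+e(\poset)=|\poset|$. The proof of Lemma~\ref{lem:weight} gives $a\in T_i$ and $S^\dagger\subseteq T_i^\dagger$. So each of the two terms of $u(T_i)$ is at most the corresponding term of $u(S)$.

Assume that $u(T_i)=u(S)$ for all $i$. Then every $T_i$ has source $a$, so $g_i$ is surjective, with kernel supported on $S\setminus T_i$. By Lemma~\ref{lem:nested}, the sets $T_i=\up a\setminus T_i^\dagger$ are nested; say $T_1$ is the largest. Then $\ker g_1\subseteq\ker g$, so $g=g'g_1$ for some $g'\colon M_{T_1}\to R_k$. As $g_1$ is surjective, we have $p_kg'=0$, and the component of $g'$ in $M_{T_1}$ is the identity. This contradicts Lemma~\ref{lem:minimal}. Hence $u(T_i)<u(S)$ for some $i$. By induction, $u\geq k+1$ on the summands of $R_k$, and so $R_{|\poset|}=0$.

Now suppose that $\X\subseteq\Ups$ and $k\geq1$. This time put $u(S)=e(\poset\setminus S)$, so that $0\leq u(S)\leq e(\poset)$. By the proof of Lemma~\ref{lem:weight}, a nonzero map between members of $\Ups$ is injective and is a scalar multiple of an inclusion. Thus $S\subseteq T_i$ and $u(T_i)\leq u(S)$.

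Assume again that equality holds for all $i$. By Lemma~\ref{lem:nested}, the $T_i$ are nested; say $T_1$ is the smallest. Then $g=g'g_1$ for some $g'\colon M_{T_1}\to R_k$ whose component in $M_{T_1}$ is the identity. Each component of $p_kg'\colon M_{T_1}\to N_k\subseteq R_{k-1}$ kills the image of $g_1$, so it is not injective and must be zero. Thus $p_kg'=0$, contradicting Lemma~\ref{lem:minimal}. By induction, $u\geq k-1$ on the summands of $R_k$, so the $\X$-dimension is at most $e(\poset)+1$. This is at most $|\poset|-1$ unless $\poset$ is an antichain, in which case every module is projective.
\end{proof}

We conclude by showing that, for single-source spreads, the bound is attained for every value of $|\poset|$.

\begin{ex}
Let $\poset$ be the chain $1<\dots<n$, and let $\X$ consist of the projectives $M_{[i,n]}$ and the modules $M_{[i,i+1]}$ for $i<n$. A member of $\X$ with a nonzero map to the simple module $M_{\{i\}}$ has source $i$. So for $i<n$, the quotient map $M_{[i,i+1]}\to M_{\{i\}}$ is a minimal $\X$-approximation, and its kernel is $M_{\{i+1\}}$. Since $M_{\{n\}}\in\X$, the module $M_{\{1\}}$ has $\X$-dimension exactly $n-1$.
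\end{ex}

\end{document}
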